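\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bmult}{\mathbf{mult}}
\newcommand{\dB}{\widehat{d_B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\co}[1]{\langle #1\rangle}
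\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Kos}{Kos}

\title[Stable signed barcodes and a syzygy theorem]{Stable signed barcodes and a syzygy theorem for invariants defined by order-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiparameter persistence module can be measured by restricting it to copies of a small poset and decomposing the restrictions. For the resulting invariant to play the role of a barcode, it should come from resolutions of bounded length, and these should be stable under interleavings. Both properties are known for the Hilbert function and the rank invariant, which are far from complete.

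We show that for every finite poset $\cX$, of any representation type, the multiplicities of indecomposables in the restrictions of a finitely presented $\bR^n$-module to $\cX$ are encoded by a canonical finite signed barcode, and that this barcode is bottleneck stable. For the grid with $m$ points on each axis, the barcode lists the terms of a resolution relative to the sequences that split on all such subgrids. We prove that this exact structure has global dimension exactly $mn$ when $n\geq2$. The outcome is a strictly increasing sequence of stable homological invariants which starts with the Hilbert function and is complete in the limit.

We also prove a matching theorem for the indecomposable summands themselves. It covers summands with a bounded number of well separated critical coordinates, whatever their dimension and their number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
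\tableofcontents

\section{Introduction}

\subsection{Setting}

The barcode of a one-parameter persistence module determines the module, and it moves little when the module is perturbed in the interleaving distance $d_I$. With $n\geq 2$ parameters there is no complete discrete invariant \cite{CZ}. The direct sum decomposition is also unstable, since every finitely presented module is a limit of indecomposable ones \cite{BaS}. One therefore looks for invariants that keep as much as possible of both properties; see \cite{BBS} for a recent survey.

Amiot, Br\"ustle and Hanson \cite{ABH} proposed a general source of invariants. One fixes a finite poset $\cX$, restricts the module $M$ along order-embeddings $f$ of $\cX$, and records the multiplicity of every indecomposable $\cX$-module in $f^*M$. A point gives the Hilbert function, two comparable points give the rank invariant, and larger posets see more. For representation-finite $\cX$ and a finite parameter poset, they attach an exact structure to this invariant and identify its projectives as Kan extensions. They leave the finiteness of its global dimension open \cite[Remark~4.9]{ABH}. They also stress the importance of stability, but do not treat it.

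These two questions belong to a wider programme \cite{BOO,BBH,OS,BOOS}. A finite resolution of $M$ relative to an exact structure gives a \emph{signed barcode}, made of the summands in even and in odd degrees. One wants the length of the resolutions to be bounded on all of $\bR^n$, and the barcodes to be stable for the signed bottleneck dissimilarity $\dB$. Oudot and Scoccola \cite{OS} proved stability for ordinary free resolutions, which have length at most $n$ and encode the Hilbert function; see also \cite{AP}. Botnan, Oppermann, Oudot and Scoccola \cite{BOOS} treated the rank exact structure, whose global dimension is $2n-2$. The best studied finer structures do not admit such a bound. The one defined by upsets has infinite global dimension on the quadrant \cite{BOOS}. The one defined by all interval modules has finite global dimension on finite posets \cite{AENY,Ao} and finite resolutions on $\bR^n$ \cite{BDHS}, but infinite global dimension on $\bR^2$ \cite{BBH2}. We know of no earlier exact structure finer than the rank exact structure for which both requirements have been established.

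In this paper we construct an exhaustive sequence of such structures. The starting point is to keep the multiplicity \emph{spaces} of an indecomposable $U$ in the restrictions $f^*M$, and not only their dimensions. As $f$ varies, these spaces form a new persistence module, indexed by the possible positions of $\cX$, and this module depends on $M$ in a $1$-Lipschitz way. Its ordinary Betti numbers are our bars.

\subsection{Results}

Throughout, a \emph{module} is a finitely presented $\bR^n$-module over an arbitrary field. A \emph{bar} is a pair $(U,s)$, where $U$ is an indecomposable $\cX$-module and $s$ is an order-preserving map from $\cX$ to $(\bR\cup\{-\infty\})^n$. Matchings of bars preserve $U$, and their cost is the displacement of $s$ in the supremum norm (Definition~\ref{def:matching}). Our first result holds for all the invariants of \cite{ABH}, and also for posets of infinite representation type.

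\begin{thm}\label{thm:A}
Let $\cX$ be a finite poset and $d=n|\cX|$. Every module $M$ has a canonical pair $\cB(M)=(\cB_+(M),\cB_-(M))$ of finite multisets of bars such that, for every order-preserving map $f:\cX\to\bR^n$ and every indecomposable $\cX$-module $U$,
\[
\mult(U,f^*M)=\#\{(U,s)\in\cB_+(M)\mid s\leq f\}-\#\{(U,s)\in\cB_-(M)\mid s\leq f\}.
\]
For all modules $M$ and $N$ we have $\dB(\cB(M),\cB(N))\leq\max(2,d^2-1)\,d_I(M,N)$.
\end{thm}

Every copy of $\cX$ lies in a subgrid $S_1\times\cdots\times S_n$ with $|S_i|=|\cX|$, so the invariants defined by subgrids refine all the others. Let $\cE_m$ be the class of short exact sequences that split on every subgrid with $m$ points on each axis. Let $\cB^m(M)$ be the signed barcode obtained from these subgrids. A \emph{break} of a module is a coordinate, on one of the axes, at which the module changes (Definition~\ref{def:break}).

\begin{thm}\label{thm:B}
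Let $n\geq2$ and $m\geq1$.
\begin{enumerate}
\item The exact structure $\cE_m$ has enough projectives. They are the direct sums of modules with at most $m$ breaks on each axis. The global dimension of $\cE_m$ is exactly $mn$.
\item Every module $M$ has an $\cE_m$-projective resolution of length at most $mn$ whose even and odd terms are the sums of the Kan extensions $s_!U$ over the bars of $\cB^m_+(M)$ and of $\cB^m_-(M)$. Moreover
\[
\dB(\cB^m(M),\cB^m(N))\leq(m^2n^2-1)\,d_I(M,N).
\]
\item Suppose that $M\oplus N$ has at most $q$ breaks on each axis and that $M$ and $N$ are $\cE_m$-projective, which is automatic if $m\geq q$. Then
\[
d_I(M,N)\leq q\cdot\dB(\cB^m(M),\cB^m(N)).
\]
\end{enumerate}
\end{thm}

For $m=1$, parts (1) and (2) are Hilbert's syzygy theorem and the theorem of \cite{OS}. For $m=2$ the invariant already determines the rank invariant, and each level is strictly finer than the previous one (Corollary~\ref{cor:homological}). By part (3), the levels together determine the module, and on modules with a bounded number of breaks one level recovers $d_I$ up to constant factors. This does not contradict \cite{CZ}, because the labels $U$ move in continuous families when the grid is wild.

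The resolution in part (2) is not always minimal, and this cannot be avoided: the barcodes of the minimal resolutions are unstable (Example~\ref{ex:unstable}). The two barcodes do agree on the summands with exactly $m$ breaks on each axis. That part of the minimal resolution is therefore stable, with degenerate grids playing the role of the diagonal of a persistence diagram (Corollary~\ref{cor:top}).

Finally we turn to unsigned matchings. An indecomposable module is determined by its breaks and its \emph{type}, which is its restriction to the grid formed by the breaks. It is \emph{$\delta$-separated} if distinct breaks on the same axis are more than $\delta$ apart.

\begin{thm}\label{thm:C}
Let $M$ and $N$ be $\eps$-interleaved modules, each of whose indecomposable summands has at most $\ell$ breaks in total.
\begin{enumerate}
\item If all the summands are $2\ell\eps$-separated, then there is a bijection between the summands of $M$ and those of $N$ which preserves types and moves breaks by at most $(2\ell-1)\eps$.
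\item In general, put $C=(2\ell+1)^\ell$. One can replace each summand of $M$ and of $N$ by a $C\eps$-interleaved module, leaving the $C\eps$-separated summands unchanged, so that the following holds. There is a partial bijection between the indecomposable summands of the two new modules which preserves types, moves breaks by at most $C\eps$, and covers every $C\eps$-separated summand of $M$ and of $N$.
\end{enumerate}
\end{thm}

The closest results are due to Bjerkevik. He matches summands that are rectangles or free modules \cite{Bj1}, and his method was extended to hooks in \cite{BOOS}. For arbitrary modules he finds a common refinement of the two decompositions, with a constant proportional to the largest pointwise dimension of the whole module \cite{Bj2}. Theorem~\ref{thm:C} allows summands of any type, and its constants depend neither on dimensions nor on the number of summands. On the other hand, it does not match the summands that are not separated; see Remark~\ref{rem:open}.

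Our proofs use several existing ideas. The last step of the proof of Theorem~\ref{thm:A} is an application of \cite{OS}. Computing relative Betti numbers by Koszul complexes on a poset of parameters is due to Chach\'olski, Guidolin, Ren, Scolamiero and Tombari \cite{CGRST}, who require the Hom-spaces between the test modules to be at most one-dimensional. Multiplicity modules let us avoid such a hypothesis. The bound $mn$ comes from a new complex, supported on configurations of points on the axes, which is built in the manner of the cellular resolutions of \cite{BSt}. The ordering argument behind Theorem~\ref{thm:C} is that of \cite{Bj1}.

\section{Invariants defined by restriction}

We fix a field $k$ and an integer $n\geq1$. Modules form a Hom-finite abelian Krull--Schmidt category. We put $\oR=\{-\infty\}\cup\bR$, and we set $M_x=0$ when a coordinate of $x\in\oR^n$ is $-\infty$. Adding a real number to a tuple means adding it to every entry.

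The shift of $M$ is given by $M[\eps]_x=M_{x+\eps}$, and for $\eps\geq0$ the structure maps give $\sigma_\eps:M\to M[\eps]$. An \emph{$\eps$-interleaving} is a pair $F:M\to N[\eps]$, $G:N\to M[\eps]$ with $G[\eps]F=\sigma_{2\eps}$ and $F[\eps]G=\sigma_{2\eps}$. The infimum of the $\eps$ for which one exists is $d_I(M,N)$.

\subsection{Definitions and first examples}

\begin{defn}\label{def:break}
A real number $c$ is a \emph{break} of $M$ on the $i$-th axis if there is a point $x$ with $x_i=c$ such that $M_{x-he_i}\to M_x$ is not invertible for all small $h>0$. A \emph{frame} for $M$ is a tuple $T=(T_1,\dots,T_n)$ of finite subsets of $\oR$ such that $T_i$ contains $-\infty$ and the breaks on the $i$-th axis.
\end{defn}

The breaks are among the coordinates of the generators and relations in any presentation, so frames exist. Write $\fl{x}_T$ for the point obtained by rounding each $x_i$ down to $T_i$. If $T$ is a frame for $M$, then $M_{\fl{x}_T}\to M_x$ is invertible for every $x$.

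The next definition lets us treat arbitrary posets and subgrids together.

\begin{defn}
A \emph{shape} is a finite poset $\cX$ with order-preserving maps $p_i:\cX\to\cY_i$ to finite posets, for $1\leq i\leq n$. A \emph{position} is a tuple $s=(s^1,\dots,s^n)$ of order-preserving maps $s^i:\cY_i\to\oR$. The positions form a subposet $\Lambda$ of $\oR^d$, where $d=\sum_i|\cY_i|$. A position defines a map $x\mapsto(s^i(p_ix))_i$ from $\cX$ to $\oR^n$, and we denote the restriction of $M$ along this map by $s^*M$.

The invariant $\bmult(M)$ of the shape is the collection of the multiplicities $\mult(U,s^*M)$, for all $s\in\Lambda$ and all indecomposable $U\in\mods\cX$.
\end{defn}

\begin{ex}\label{ex:shapes}\
\begin{enumerate}
\item Take $\cY_i=\cX$ and $p_i=\mathrm{id}$. Then $\Lambda$ consists of all order-preserving maps $\cX\to\oR^n$, and $d=n|\cX|$. Keeping only the order-embeddings gives the invariant of \cite[Definition~3.3]{ABH}.
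\item Let $\bm=(m_1,\dots,m_n)$ be a tuple of positive integers. Take $\cY_i=\{1<\dots<m_i\}$ and let $\cX=\cG_\bm$ be their product. A position consists of sequences $s^i_1\leq\dots\leq s^i_{m_i}$, and $d=|\bm|:=\sum_im_i$. We write $\Lambda_\bm$ and $\bmult_\bm$ in this case. A position is \emph{strict} if its entries are finite and each sequence is strictly increasing. The strict positions are the subgrids of $\bR^n$ of size $m_1\times\dots\times m_n$.
\end{enumerate}
\end{ex}

\begin{rem}\label{rem:factor}
Let $s$ be a position of any shape such that $s^i$ takes at most $m_i$ finite values for each $i$. Choose a strict $g\in\Lambda_\bm$ containing these values. Then $s^*$ is the composite of $g^*$ with an additive functor. Hence $\bmult_\bm$ is determined by its values at strict positions, and it determines the invariant of every poset with at most $\min_im_i$ elements.
\end{rem}

\subsection{Subgrids and types}

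For $s\in\Lambda_\bm$ and $V\in\mods\cG_\bm$, the left Kan extension $s_!V$ is given by
\[
(s_!V)_x=V_{(j_1,\dots,j_n)},\qquad j_i=\max\{j\mid s^i_j\leq x_i\},
\]
and it is zero at $x$ if one of these sets is empty. The \emph{$j$-th slice} of $V$ on the $i$-th axis is its restriction to the points with $i$-th coordinate $j$, and the $0$-th slice is zero by convention. We only use $s_!V$ when $V$ vanishes on the slices for which $s^i_j=-\infty$. It is then a module whose breaks are entries of $s$. If $s$ is strict, then $s_!$ is fully faithful and left adjoint to $s^*$.

\begin{defn}
We call $V$ \emph{essential} if, for all $i$ and all $1\leq j\leq m_i$, the map from its $(j-1)$-th to its $j$-th slice on the $i$-th axis is not invertible.
\end{defn}

Let $X$ be an indecomposable module and let $t$ be the strict position listing its breaks. Then $U=t^*X$ is essential and indecomposable, and $X\cong t_!U$. We call $U$ the \emph{type} of $X$. Conversely, if $U$ is essential and indecomposable and $t$ is strict, then $t_!U$ is indecomposable with breaks $t$ and type $U$. We attach to $t$ the box
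\[
B(t)=\{s\in\Lambda_\bm\mid t^i_j\leq s^i_j<t^i_{j+1}\text{ for all }i,j\},\qquad\text{where }t^i_{m_i+1}=+\infty .
\]
For $s\in B(t)$ we have $s^*t_!U=U$.

\begin{lem}\label{lem:box}
Let $U\in\mods\cG_\bm$ be essential and indecomposable, let $X$ be an indecomposable module with at most $|\bm|$ breaks in total, and let $s\in\Lambda_\bm$. Then $U$ is a summand of $s^*X$ if and only if $X\cong t_!U$ for a strict $t$ with $s\in B(t)$.
\end{lem}

\begin{proof}
If $U$ is a summand of $s^*X$, then $s^*X$ is essential. So $X$ has a break in each of the intervals $(s^i_{j-1},s^i_j]$, where $s^i_0=-\infty$. This accounts for all the breaks of $X$. They therefore form a strict $t\in\Lambda_\bm$ with $s\in B(t)$. Thus $s^*X\cong t^*X$ is indecomposable, and it is isomorphic to $U$. The converse was noted above.
\end{proof}

\subsection{Comparing modules}

Let $\cC_\bm$ be the category of modules whose indecomposable summands have at most $m_i$ breaks on the $i$-th axis, for each $i$. Different summands may have different breaks.

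\begin{prop}\label{prop:complete}
If $M,N\in\cC_\bm$ and $\bmult_\bm(M)=\bmult_\bm(N)$, then $M\cong N$.
\end{prop}

\begin{proof}
After cancelling, we may assume that $M$ and $N$ have no common summand. Suppose that $M\oplus N\neq0$. Choose the type $U$ of a summand with the largest total number of breaks, and choose a summand $t_!U$ with $t$ minimal. Say it is a summand of $M$. By Remark~\ref{rem:factor} we have $t^*M\cong t^*N$, so $U$ is a summand of $t^*Y$ for some indecomposable summand $Y$ of $N$. Lemma~\ref{lem:box} gives $Y\cong u_!U$ with $u\leq t$. Hence $u=t$, a contradiction.
\end{proof}

We will also need to merge breaks that are close to each other. Let $T$ be a frame for $M$. Divide the finite elements of each $T_i$ into \emph{clusters} of consecutive elements, of diameter at most $\omega$. Let $T'_i$ consist of $-\infty$ and the largest element of each cluster. The \emph{coarsening} of $M$ is the module $\widetilde M$ with $\widetilde M_x=M_{\fl{x}_{T'}}$.

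\begin{lem}\label{lem:coarse}
There are morphisms $\widetilde M\to M$ and $M\to\widetilde M[\omega]$ whose two composites are $\sigma_\omega$. Coarsening commutes with direct sums, and every break of $\widetilde M$ is the largest element of a cluster containing a break of $M$.
\end{lem}

\begin{proof}
The morphisms come from the inequalities $\fl{x}_{T'}\leq\fl{x}_T\leq\fl{x+\omega}_{T'}$. The rest follows from the definition.
\end{proof}

\section{Signed barcodes from multiplicity modules}

We fix a shape $\cX$, with poset of positions $\Lambda\subseteq\oR^d$.

\subsection{Multiplicity modules}

Let $U\in\mods\cX$ be indecomposable, and let $D_U=\End(U)/\rad\End(U)$, which is a division algebra. The simple functor
\[
S_U(V)=\Hom(U,V)/\rad(U,V)
\]
is additive in $V\in\mods\cX$, and $S_U(V)$ is a right $D_U$-vector space of dimension $\mult(U,V)$. If $s\leq s'$, then the structure maps of $M$ give a morphism $s^*M\to s'^*M$.

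\begin{defn}
The \emph{multiplicity module} of $U$ in $M$ is the functor
\[
\Mult_U(M):\Lambda\to\mods k,\qquad s\mapsto S_U(s^*M).
\]
\end{defn}

For $s\in\Lambda$, let $P_s$ be the projective $\Lambda$-module which is $k$ on $\{z\mid z\geq s\}$. Let $T$ be a frame for $M$, and let $\Lambda(T)$ be the finite poset of positions for which $s^i$ takes values in $T_i$. Rounding down the entries of $s$ gives the largest element of $\Lambda(T)$ below $s$, and it does not change $s^*M$.

Take a minimal projective resolution of $\Mult_U(M)$ over $\Lambda(T)$ and compose it with this rounding. We get a finite minimal resolution over $\Lambda$ by sums of modules $P_s$ with $s\in\Lambda(T)$. It is unique up to isomorphism, so it does not depend on $T$. The multiplicity of $P_s$ in degree $p$ is the dimension of $\Ext^p_{\Lambda(T)}(\Mult_U(M),k_s)$, where $k_s$ is the simple module at $s$. Since $D_U$ acts on this space, the multiplicity is divisible by $\dim_kD_U$.

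\begin{defn}\label{def:barcode}
Let $\beta_p(M)(U,s)$ be the multiplicity of $P_s$ in degree $p$ of the minimal resolution of $\Mult_U(M)$, divided by $\dim_kD_U$. The \emph{signed barcode} $\cB(M)=(\cB_+(M),\cB_-(M))$ contains the bar $(U,s)$ with multiplicity $\sum_{p\text{ even}}\beta_p(M)(U,s)$ in $\cB_+(M)$, and with multiplicity $\sum_{p\text{ odd}}\beta_p(M)(U,s)$ in $\cB_-(M)$. For the grid $\cG_\bm$ we write $\cB^\bm(M)$.
\end{defn}

The signed barcode is additive. It is finite, because only finitely many $U$ occur in the modules $s^*M$ with $s\in\Lambda(T)$. Evaluating the resolution at $f\in\Lambda$ and counting dimensions gives
\begin{equation}\label{eq:mult}
\mult(U,f^*M)=\#\{(U,s)\in\cB_+(M)\mid s\leq f\}-\#\{(U,s)\in\cB_-(M)\mid s\leq f\}.
\end{equation}

\begin{ex}\
\begin{enumerate}
\item If $\cX$ is a point, then $\Mult_k(M)=M$ and $\cB(M)$ consists of the multigraded Betti numbers of $M$.
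\item Let $n=1$ and $\bm=(2)$, and let $M$ be the interval module on $[a,b)$. The three multiplicity modules are interval modules, with the following supports and bars.
\[
\begin{array}{c|c|c|c}
U&\text{support}&\text{positive bars}&\text{negative bars}\\ \hline
k\to0&a\leq s_1<b\leq s_2&(a,b)&(b,b)\\
k\to k&a\leq s_1\leq s_2<b&(a,a)&(a,b)\\
0\to k&s_1<a\leq s_2<b&(-\infty,a),\ (a,b)&(a,a),\ (-\infty,b)
\end{array}
\]
Only $k\to0$ is essential. By additivity, the bars with this label and a strict position form the finite part of the usual persistence diagram.
\end{enumerate}
\end{ex}

\subsection{Stability}

\begin{defn}\label{def:matching}
A \emph{$\delta$-matching} between $\cB(M)$ and $\cB(N)$ is a bijection
\[
\cB_+(M)\sqcup\cB_-(N)\longrightarrow\cB_+(N)\sqcup\cB_-(M)
\]
which preserves the label $U$ and changes each entry of the position by at most $\delta$. Entries equal to $-\infty$ must remain so. The infimum of the $\delta$ for which one exists is $\dB(\cB(M),\cB(N))$.
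\end{defn}

This is the signed bottleneck dissimilarity of \cite{OS}, taken label by label. As there, it need not satisfy the triangle inequality. Put $c_d=\max(2,d^2-1)$. We use the following result.

\begin{thm}[{\cite[Theorem~1.1 and the remark following it]{OS}}]\label{thm:OS}
Let $F$ and $F'$ be $\eps$-interleaved finitely presented $\bR^d$-modules. Denote by $b_+$ and $b_-$ the multisets of degrees of the generators in the even and in the odd terms of a minimal free resolution. Then there is a bijection $b_+(F)\sqcup b_-(F')\to b_+(F')\sqcup b_-(F)$ which moves each point by at most $c_d\eps$ in the supremum norm.
\end{thm}

\begin{thm}\label{thm:stable}
If $M$ and $N$ are $\eps$-interleaved, then there is a $c_d\eps$-matching between $\cB(M)$ and $\cB(N)$.
\end{thm}

\begin{proof}
Fix $U$. Since $s^*(M[\eps])=(s+\eps)^*M$, an interleaving gives maps
\[
\Mult_U(M)(s)\to\Mult_U(N)(s+\eps),\qquad\Mult_U(N)(s)\to\Mult_U(M)(s+\eps).
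\]
They are natural in $s$, and their composites are structure maps. So the multiplicity modules are $\eps$-interleaved over $\Lambda$.

We now pass from $\Lambda$ to $\bR^d$. Let $T$ be a frame for $M\oplus N$, and choose a real number $r$ which is smaller than every finite element of every $T_i$ by more than $c_d\eps$. For $z=(z^1,\dots,z^n)\in\bR^d$, define $\pi(z)\in\Lambda$ by
\[
\pi(z)^i(y)=\min\{z^i(y')\mid y'\geq y\}\qquad(y\in\cY_i).
\]
The map $\pi$ is order-preserving and commutes with shifts. For $s\in\Lambda$ we have $s\leq\pi(z)$ if and only if $s\leq z$.

Given a $\Lambda$-module $F$, let $E(F)$ be the submodule of $F\circ\pi$ supported on the points all of whose entries are at least $r$. The functor $E$ is exact and preserves $\eps$-interleavings. For $s\in\Lambda(T)$, it sends $P_s$ to the free module generated at the point obtained from $s$ by replacing $-\infty$ with $r$. Distinct positions give distinct points, so $E$ sends our minimal resolutions to minimal free resolutions.

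Apply Theorem~\ref{thm:OS} to $E(\Mult_U(M))$ and $E(\Mult_U(N))$. By the choice of $r$, entries equal to $r$ are matched with entries equal to $r$. We thus obtain a matching of cost at most $c_d\eps$ for the bars labelled $U$, but with every bar repeated $\dim_kD_U$ times. It follows that the two multisets without repetition have the same size and satisfy Hall's condition. Hall's theorem gives the matching for the label $U$, and we take the union over all $U$.
\end{proof}

Together with \eqref{eq:mult} and Example~\ref{ex:shapes}(1), this proves Theorem~\ref{thm:A}.

\subsection{A converse for subgrids}

\begin{thm}\label{thm:converse}
Let $M,N\in\cC_\bm$, and suppose that $M\oplus N$ has at most $q$ breaks on each axis. Then $d_I(M,N)\leq q\cdot\dB(\cB^\bm(M),\cB^\bm(N))$.
\end{thm}

\begin{proof}
Suppose that there is a $\delta$-matching, and let $T$ be the smallest frame for $M\oplus N$. On each axis, put two consecutive breaks in the same cluster when they are at most $\delta$ apart. The clusters have diameter at most $q\delta$. Let $T'$, $\widetilde M$ and $\widetilde N$ be as in Lemma~\ref{lem:coarse}.

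Corresponding entries of two matched positions $s,s'\in\Lambda_\bm(T)$ lie in the same cluster, or are both $-\infty$. So for $g\in\Lambda_\bm(T')$ we have $s\leq g$ if and only if $s'\leq g$. By \eqref{eq:mult}, $g^*M\cong g^*N$ for all such $g$. Every $h\in\Lambda_\bm$ rounds down to such a $g$, and then $h^*\widetilde M=g^*M\cong g^*N=h^*\widetilde N$.

The modules $\widetilde M$ and $\widetilde N$ lie in $\cC_\bm$, so they are isomorphic by Proposition~\ref{prop:complete}. The composite $M\to\widetilde M[q\delta]\cong\widetilde N[q\delta]\to N[q\delta]$ and its counterpart for $N$ form a $q\delta$-interleaving.
\end{proof}

\section{Subgrids and exact structures}

\subsection{The exact structure and its projectives}

\begin{defn}
Let $\cE_\bm$ be the class of short exact sequences of modules that split after applying $g^*$, for every strict $g\in\Lambda_\bm$. For $\bm=(m,\dots,m)$ we write $\cE_m$, $\cC_m$, $\bmult_m$ and $\cB^m$.
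\end{defn}

This is the construction of \cite[Section~4]{ABH} for the poset $\cG_\bm$ and the embeddings parallel to the axes. By adjunction, a sequence splits under $g^*$ if and only if $\Hom(g_!V,-)$ is exact on it for all $V$. The modules $g_!V$ lie in $\cC_\bm$, and every indecomposable of $\cC_\bm$ has this form. So $\cE_\bm$ consists of the sequences on which $\Hom(X,-)$ is exact for all $X\in\cC_\bm$. Such a class is an exact structure \cite[Proposition~1.7]{DRSS}, and the modules of $\cC_\bm$ are $\cE_\bm$-projective.

\subsection{A cubical resolution}

Fix a module $M$ with a frame $T$. We identify $T_i$ with $\{0<1<\dots<q_i\}$, so that $0$ stands for $-\infty$. Then $\Lambda_\bm(T)$ is a set of lattice points of $\bR^{|\bm|}$. A \emph{cube} is a product $Q=[a,b]=\prod_{i,j}[a^i_j,b^i_j]$, with $a,b\in\Lambda_\bm(T)$, such that
\[
b^i_j-a^i_j\in\{0,1\}\qquad\text{and}\qquad b^i_j\leq a^i_{j+1}.
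\]
The factors are the \emph{sides} of $Q$. The cubes form a cubical complex of dimension at most $|\bm|$, which is a product of one complex for each axis.

To a cube we attach the map $\varphi_Q:\oR^n\to\oR^n$ given by
\[
\varphi_Q(x)_i=\max\big(\{-\infty\}\cup\{a^i_l\mid b^i_l\leq x_i\}\big),
\]
where $a^i_l$ and $b^i_l$ are read as elements of $T_i$. Then $M\circ\varphi_Q=b_!a^*M$ lies in $\cC_\bm$. We have $\varphi_Q\leq\mathrm{id}$, and $\varphi_Q\leq\varphi_{Q'}$ when $Q'$ is a face of $Q$. We may therefore form the cellular chain complex $K(M)$, with
\[
K_p(M)=\bigoplus_{\dim Q=p}M\circ\varphi_Q .
\]
Its differential is given by the incidence numbers and the structure maps of $M$. The structure maps also give an augmentation $K_0(M)\to M$.

The map $\varphi_Q$ acts on each axis separately, so for a position $g$ the composite $\varphi_Qg$ is again a position. The exactness of $K(M)$ rests on the following lemma. Informally, the configurations of $m$ points on a line that meet each of $m$ given intervals form a contractible space.

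\begin{lem}\label{lem:contractible}
Let $\psi\leq g$ in $\Lambda_\bm(T)$. The cubes $Q$ with $\varphi_Qg\geq\psi$ form a contractible subcomplex $Z$.
\end{lem}

\begin{proof}
The complex $Z$ is a product over the axes, so we may take $n=1$ and drop the index $i$. A cube then belongs to $Z$ if and only if
\begin{center}
for each $j$ with $\psi_j>0$, some side of the cube is contained in $[\psi_j,g_j]$.
\end{center}
In particular the vertex $\psi$ lies in $Z$. For $c\leq c'$ in $\Lambda_\bm(T)$, let $Z[c,c']$ consist of the cubes $[a,b]$ of $Z$ with $c\leq a$ and $b\leq c'$. We start from $c=(0,\dots,0)$ and $c'=(q,\dots,q)$, and move first $c$ and then $c'$ to $\psi$ by unit steps. We show that each step is a deformation retraction.

\emph{Raising $c$.} For $\tau=0,\dots,q-1$, we pass from $\min(\psi,\tau)$ to $\min(\psi,\tau+1)$ by raising the entries $l$ with $\psi_l>\tau$ one at a time, from right to left. At such a step $c_l=\tau$, and $c_{l+1}\geq\tau+1$ if $l<m$. Let $Q=[a,b]$ be a cube of $Z[c,c']$ whose $l$-th side is $\{\tau\}$. Replacing this side by $[\tau,\tau+1]$ gives a cube $Q'$, because $a_{l+1}\geq\tau+1$.

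We claim that $Q'$ lies in $Z$. Suppose that $\tau\in[\psi_j,g_j]$. Then $\psi_j\leq\tau<\psi_l$, so $j<l$. It follows that
\[
\psi_j=\min(\psi_j,\tau)\leq c_j\leq a_j\leq b_j\leq a_l=\tau\leq g_j .
\]
So the $j$-th side, which is unchanged, also lies in $[\psi_j,g_j]$. This proves the claim. Pushing the $l$-th coordinate up to $\tau+1$ is therefore a deformation retraction of $Z[c,c']$ onto $Z[c+e_l,c']$.

\emph{Lowering $c'$.} Now $c=\psi$. For $\tau=q,\dots,1$, we pass from $\max(\psi,\tau)$ to $\max(\psi,\tau-1)$ by lowering the entries $l$ with $\psi_l<\tau$, from left to right. At such a step $c'_l=\tau$, and $c'_{l-1}\leq\tau-1$ if $l>1$. In a cube of $Z[\psi,c']$ whose $l$-th side is $\{\tau\}$, replace this side by $[\tau-1,\tau]$. The result is again a cube between $\psi$ and $c'$.

Suppose that $[\psi_j,g_j]$ contains the old side but not the new one. Then $\psi_j=\tau$, so $j\neq l$. The $j$-th side lies between $\psi_j$ and $c'_j\leq\max(\psi_j,\tau)=\psi_j$, so it is $\{\psi_j\}\subseteq[\psi_j,g_j]$. Hence the new cube lies in $Z$, and $Z[\psi,c']$ deformation retracts onto $Z[\psi,c'-e_l]$.

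At the end we are left with the vertex $\psi$.
\end{proof}

\begin{prop}\label{prop:cubical}
For every $g\in\Lambda_\bm$, the augmented complex $K(M)\to M$ becomes contractible after applying $g^*$. Consequently $K(M)$ is an $\cE_\bm$-projective resolution of length at most $|\bm|$, and the $\cE_\bm$-projective modules are exactly those of $\cC_\bm$.
\end{prop}

\begin{proof}
The tuple $T$ is a frame for every term, so we may assume $g\in\Lambda_\bm(T)$. Let $L$ be the finite poset $\{\psi\in\Lambda_\bm(T)\mid\psi\leq g\}$. For $\psi\in L$, let $[\psi]$ be the contravariant $L$-module which is $k$ on the elements below $\psi$. These modules are projective, and they span a category equivalent to the $k$-linearization of $L$. The incidence numbers define a complex
\[
\cdots\longrightarrow\bigoplus_{\dim Q=1}[\varphi_Qg]\longrightarrow\bigoplus_{\dim Q=0}[\varphi_Qg]\longrightarrow[g]\longrightarrow0 .
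\]
Its value at $\psi\in L$ is the augmented cellular chain complex of the space $Z$ of Lemma~\ref{lem:contractible}. It is thus a bounded exact complex of projectives, and so it is contractible. The additive functor $[\psi]\mapsto\psi^*M$ sends it to $g^*K(M)\to g^*M$, which is therefore contractible too.

Every point of $\bR^n$ lies on a subgrid, so $K(M)\to M$ is exact. By what we have just shown, the short exact sequences composing it belong to $\cE_\bm$. Finally, if $M$ is $\cE_\bm$-projective, then it is a summand of $K_0(M)\in\cC_\bm$.
\end{proof}

\subsection{The signed barcode as a resolution}

Let $F$ be a functor from $\Lambda_\bm(T)$ to an additive category, and let $s\in\Lambda_\bm(T)$. The cubes $[a,s]$ with upper vertex $s$ correspond to the subsets of
\[
J(s)=\{(i,j)\mid s^i_{j-1}<s^i_j\},\qquad\text{where }s^i_0=-\infty,
\]
a subset recording the entries that are lowered. Let $\Kos_s(F)$ be the total complex of the commutative cube formed by the objects $F(a)$, with $F(a)$ in degree $\dim[a,s]$. The next lemma is a case of the results of \cite{CGRST}; we include the short proof.

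\begin{lem}\label{lem:koszul}
For a $\Lambda_\bm(T)$-module $F$, the dimension of $H_p(\Kos_s(F))$ is the multiplicity of $P_s$ in degree $p$ of the minimal projective resolution of $F$.
\end{lem}

\begin{proof}
The complex $\Kos_s(P_t)$ is zero if $t\not\leq s$, and it is $k$ in degree $0$ if $t=s$. If $t<s$, it is the tensor product of copies of $k\xrightarrow{1}k$, one for each $(i,j)\in J(s)$ with $t^i_j<s^i_j$. There is at least one such pair, namely the first entry where $t$ and $s$ differ on some axis. So the complex is acyclic in this case. As $\Kos_s$ is exact, applying it to the minimal resolution gives a double complex that proves the lemma.
\end{proof}

\begin{thm}\label{thm:resolution}
Every module $M$ has an $\cE_\bm$-projective resolution $R\to M$ with
\[
R_p=\bigoplus_{(U,s)}(s_!U)^{\beta_p(M)(U,s)},
\]
and $R_p=0$ for $p>|\bm|$.
\end{thm}

\begin{proof}
A face of $[a,b]$ has upper vertex at most $b$. A linear extension of $\Lambda_\bm(T)$ therefore filters $K(M)$ by subcomplexes, and the filtration splits in each degree. The quotient belonging to $s$ is $s_!C^s$, where $C^s$ is the complex of $\cG_\bm$-modules obtained by applying $\Kos_s$ to $a\mapsto a^*M$.

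Since $\mods\cG_\bm$ is Krull--Schmidt, $C^s$ is the direct sum of a contractible complex and a complex $C^s_{\min}$ with radical differentials. The functor $S_U$ kills radical morphisms, so
\[
S_U\big((C^s_{\min})_p\big)\cong H_p(S_U(C^s))=H_p\big(\Kos_s(\Mult_U(M))\big).
\]
By Lemma~\ref{lem:koszul}, $U$ occurs $\beta_p(M)(U,s)$ times in $(C^s_{\min})_p$.

The filtration exhibits $K(M)$ as an iterated mapping cone of the complexes $s_!C^s$. Replacing each of them by the homotopy equivalent complex $s_!C^s_{\min}$ gives a complex $R$ with the stated terms, which is homotopy equivalent to $K(M)$. The complex $R\to M$ is then contractible on every subgrid, by Proposition~\ref{prop:cubical}.
\end{proof}

\begin{rem}
If $s$ and $s'$ differ by at most $\delta$ in each entry, then $s_!U$ and $s'_!U$ are $\delta$-interleaved. Theorem~\ref{thm:stable} thus matches the summands $s_!U$ of these resolutions with nearby modules. A summand $s_!U$ may be decomposable or zero when $s$ is not strict.

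If $M$ has at most $q$ breaks on each axis, then there are at most $(2q+1)^{|\bm|}$ cubes. So $\cB^\bm(M)$ has at most $(2q+1)^{|\bm|}\,m_1\cdots m_n\max_x\dim M_x$ bars, which is polynomial in the size of $M$ for fixed $\bm$.
\end{rem}

\subsection{Minimal resolutions and the global dimension}

Deleting the contractible summands of $K(M)$ leaves the \emph{minimal} $\cE_\bm$-projective resolution, which has radical differentials. Its length is the relative projective dimension of $M$.

\begin{prop}\label{prop:top}
Let $U\in\mods\cG_\bm$ be essential and indecomposable, and let $s\in\Lambda_\bm$ be strict. Then $\beta_p(M)(U,s)$ is the multiplicity of $s_!U$ in degree $p$ of the minimal $\cE_\bm$-projective resolution $R'$ of $M$.
\end{prop}

\begin{proof}
Choose a frame $T$ for $M$ and $R'$ which contains the entries of $s$. By Remark~\ref{rem:factor}, $R'\to M$ is contractible at every position, so $\Mult_U(R')\to\Mult_U(M)$ is exact.

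Let $Y$ be an indecomposable summand of a term of $R'$. By Lemma~\ref{lem:box}, $\Mult_U(Y)=0$ unless $Y=t_!U$. In that case $\Mult_U(Y)$ is the constant functor $D_U$ on the box $B(t)$, extended by zero. Since $s$ is strict, $J(s)$ contains all pairs $(i,j)$. So $\Kos_s(\Mult_U(Y))$ is the tensor product of $D_U$ with one two-term complex for each $(i,j)$. That factor has homology only if $s^i_j=t^i_j$, in degree $0$, or if $s^i_j=t^i_{j+1}$, in degree $1$.

Suppose that all the factors have homology and that $s^i_j=t^i_{j+1}$. Then $s^i_{j+1}>t^i_{j+1}$, which forces $s^i_{j+1}=t^i_{j+2}$. Continuing, we reach $s^i_{m_i}=+\infty$, which is absurd. Hence $\Kos_s(\Mult_U(Y))$ is acyclic unless $Y\cong s_!U$, and then its homology is $D_U$ in degree $0$. Radical morphisms act by zero on this homology. The double complex $\Kos_s(\Mult_U(R'))$ and Lemma~\ref{lem:koszul} now give the result.
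\end{proof}

\begin{thm}\label{thm:gldim}
The global dimension of $\cE_\bm$ is at most $|\bm|$. For $n\geq2$ and $m\geq1$, the global dimension of $\cE_m$ is exactly $mn$.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{prop:cubical}. For the lower bound, consider the antichain of $\{1,\dots,m\}^n$ formed by the points
\[
y^{(j)}=(j+1,\ m+1-j,\ \dots,\ m+1-j),\qquad1\leq j\leq m-1 .
\]
Let $U$ be the interval module supported on the points that are not above any $y^{(j)}$. It is indecomposable. It is nonzero at every point with a coordinate equal to $1$, so all its slices are nonzero, since $n\geq2$. The map $U_{y^{(j)}-e_i}\to U_{y^{(j)}}$ is $k\to0$ for all $i$ and $j$, and the $i$-th coordinates of the $y^{(j)}$ run through $2,\dots,m$. So $U$ is essential.

Let $t$ be the position with entries $1,\dots,m$ on each axis, and let $s=t+1$. Let $M$ be the quotient of $t_!U$ supported in $[1,m+1)^n$. It has the frame $T_i=\{-\infty,1,\dots,m+1\}$. The term of degree $mn$ in $\Kos_s(\Mult_U(M))$ is $S_U(t^*M)=D_U$.

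The terms of degree $mn-1$ are the spaces $S_U(a^*M)$, where $a$ is obtained from $t$ by raising one entry by $1$. If this is not the last entry on its axis, then $a$ has two equal entries, and $a^*M$ has no essential summand. If it is the last one, then $a^*M$ has a zero slice, whereas $U$ has none. So these terms vanish, and $\beta_{mn}(M)(U,s)=1$ by Lemma~\ref{lem:koszul}. By Proposition~\ref{prop:top}, the minimal resolution of $M$ has length $mn$.
\end{proof}

Theorem~\ref{thm:B} follows: part (1) is Proposition~\ref{prop:cubical} and Theorem~\ref{thm:gldim}, part (2) is Theorems~\ref{thm:resolution} and~\ref{thm:stable} with $d=mn$, and part (3) is Theorem~\ref{thm:converse}. We record two consequences.

\begin{coro}\label{cor:homological}
The Grothendieck group $\mathrm{K}_0(\cE_\bm)$ is free on the indecomposables of $\cC_\bm$. Two modules have the same class in it if and only if they have the same invariant $\bmult_\bm$. Thus $\bmult_\bm$ is a homological invariant in the sense of \cite{BBH}. For $n\geq2$, the invariant $\bmult_{m+1}$ is strictly finer than $\bmult_m$.
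\end{coro}

\begin{proof}
The invariant $\bmult_\bm$ is additive on the sequences of $\cE_\bm$, so it is defined on $\mathrm{K}_0(\cE_\bm)$. The indecomposables of $\cC_\bm$ generate this group by Proposition~\ref{prop:cubical}, and their invariants are linearly independent by Proposition~\ref{prop:complete}. This proves the first three assertions.

The module $M$ in the proof of Theorem~\ref{thm:gldim} lies in $\cC_{m+1}$ but not in $\cC_m$. For its $\cE_m$-resolution $R$, the modules $M\oplus\bigoplus_{p\text{ odd}}R_p$ and $\bigoplus_{p\text{ even}}R_p$ have the same $\bmult_m$. They are non-isomorphic objects of $\cC_{m+1}$, so $\bmult_{m+1}$ distinguishes them.
\end{proof}

Let $\cT_+(M)$ and $\cT_-(M)$ be the multisets of indecomposable summands with exactly $m_i$ breaks on each axis $i$, in the even and in the odd terms of the minimal $\cE_\bm$-projective resolution of $M$.

\begin{coro}\label{cor:top}
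Let $M$ and $N$ be $\eps$-interleaved, and put $c=c_{|\bm|}$. There is a partial bijection between $\cT_+(M)\sqcup\cT_-(N)$ and $\cT_+(N)\sqcup\cT_-(M)$ which preserves types and moves breaks by at most $c\eps$, and which leaves no $2c\eps$-separated summand unmatched.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:top}, these summands are the bars with essential label and strict position. Restrict the matching of Theorem~\ref{thm:stable} to them. If a strict position is matched with one that is not strict, then the latter has two equal entries on some axis. The corresponding entries of the former differ by at most $2c\eps$.
\end{proof}

The whole minimal resolution is not stable, as the generalized hooks of \cite[Example~4.10]{ABH} show.

\begin{ex}\label{ex:unstable}
Let $n=2$. For $0\leq\delta<1$, consider
\[
X_\delta=\Coker\big(P_{(2,2)}\xrightarrow{(1,-1)}P_{(\delta,0)}\oplus P_{(0,1)}\big).
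\]
This module lies in $\cC_3$, so it is its own minimal $\cE_3$-projective resolution. For $\delta>0$ the two generators are incomparable and $X_\delta$ is indecomposable. For $\delta=0$ a change of basis gives
\[
X_0\cong P_{(0,0)}\oplus\Coker(P_{(2,2)}\to P_{(0,1)}).
\]
The modules $X_\delta$ and $X_0$ are $\delta$-interleaved. Yet any matching of their summands leaves a summand of $X_0$ unmatched, and both of these are at distance at least $1$ from zero. The additional bars of $\cB^3$ are what restores stability.
\end{ex}

\section{Matching indecomposable summands}

We now prove Theorem~\ref{thm:C}. Fix $\ell\geq1$ and an essential indecomposable $U\in\mods\cG_\bm$ with $|\bm|\leq\ell$. For strict $t$ we write $U_t=t_!U$, so that $U_t[\eta]=U_{t-\eta}$. Let $w(t)$ be the sum of the entries of $t$.

\subsection{Coefficients}

\begin{defn}
The \emph{coefficient} $\co{h}\in D_U$ of a morphism $h:U_t\to U_u$ is defined as follows. If $t\in B(u)$, then $t^*h$ is an endomorphism of $U$, and $\co h$ is its class in $D_U$. Otherwise $\co h=0$.
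\end{defn}

The coefficient is additive in $h$ and invariant under shifts. For $h:U_t\to U_u$ and $h':U_u\to U_v$ we have
\begin{equation}\label{eq:product}
\co{h'h}=\co{h'}\co{h}\qquad\text{if }t\in B(v).
\end{equation}
To see this, evaluate $\Mult_U(h'h)$ at $t$. If $t\notin B(u)$, then $\Mult_U(U_u)(t)=0$ by Lemma~\ref{lem:box}, and both sides vanish. If $t\in B(u)$, then naturality along $u\leq t$ shows that $\Mult_U(h')$ acts at $t$ by $\co{h'}$.

Now let $\eta\geq0$, let $w(t)\leq w(t')$, and suppose that $U_{t'}$ is $2\ell\eta$-separated. Put $v=t'-2\eta$. Then
\begin{equation}\label{eq:near}
v\leq t\quad\Longrightarrow\quad\|t-v\|_\infty\leq2\ell\eta\ \text{ and }\ t\in B(v).
\end{equation}
Indeed, the entries of $t-v$ are non-negative, and their sum is at most $2\ell\eta$. Separation then gives $t^i_j<v^i_{j+1}$.

\begin{lem}\label{lem:through}
Let $\eta$, $t$ and $t'$ be as above, and let $V$ be any $2\ell\eta$-separated indecomposable module. Let $f:U_t\to V[\eta]$ and $g:V\to U_{t'}[\eta]$, and put $h=g[\eta]f:U_t\to U_v$.
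\begin{enumerate}
\item If $V=U_u$, then $\co h=\co g\co f$, and this is zero unless $\|u-t\|_\infty\leq(2\ell-1)\eta$.
\item If $V$ is not of type $U$, then $\co h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\co g\co f\neq0$, then $v\leq u-\eta\leq t$. By \eqref{eq:near}, this gives $t\in B(v)$ and the bound on $\|u-t\|_\infty$. So both sides of the equality vanish when $t\notin B(v)$, and otherwise \eqref{eq:product} applies.

(2) Suppose that $\co h\neq0$. Then $t\in B(v)$ and $t^*h$ is an automorphism of $U$. Let $\Gamma_i$ be the complement in $\bR$ of the intervals $[v^i_j,t^i_j)$. At a point $x\in\prod_i\Gamma_i$, the map $h_x$ is a component of $t^*h$ or a map between zero spaces, so it is invertible.

The removed intervals have disjoint closures, and their length is at most $2\ell\eta$ by \eqref{eq:near}. Since $W=V[\eta]$ is $2\ell\eta$-separated, $\Gamma_i$ meets every interval $[c,c')$ between consecutive breaks of $W$ on the $i$-th axis. It also meets the half-line starting at the last break. Choose a finite set $T_i\subseteq\Gamma_i\cup\{-\infty\}$ containing $-\infty$, all the $t^i_j$, and a point of each of these intervals.

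Now compose all modules with $\fl{-}_T$. This leaves $U_t$ unchanged. It turns $W$ into an indecomposable module $W'$ of the same type, and it turns $h$ into an isomorphism that factors through $W'$. Hence $U_t\cong W'$, and $V$ has type $U$.
\end{proof}

\subsection{The matching theorem}

\begin{prop}\label{prop:inject}
Let $M$ and $N$ be $\eps$-interleaved, and let $\eta\geq\eps$. For each indecomposable summand $Y$ of $N$, let $\widetilde Y$ be a coarsening with clusters of diameter at most $\omega_Y$. Assume that $\eta_Y:=\eps+\omega_Y$ is at most $\eta$, and that the indecomposable summands of $\widetilde Y$ are $2\ell\eta_Y$-separated.

Then the $2\ell\eta$-separated summands of $M$ of type $U$ can be mapped injectively to summands of $\bigoplus_Y\widetilde Y$ of type $U$, in such a way that breaks move by at most $(2\ell-1)\eta$.
\end{prop}

\begin{proof}
Let $X_a=U_{t_a}$, for $a\in A$, be the summands in question. Denote the components of the interleaving by $F_{Ya}:X_a\to Y[\eps]$ and $G_{aY}:Y\to X_a[\eps]$. For each indecomposable summand $V$ in a fixed decomposition of $\widetilde Y$, Lemma~\ref{lem:coarse} gives morphisms
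\[
f_{Va}:X_a\to Y[\eps]\to\widetilde Y[\eta_Y]\to V[\eta_Y],\qquad
g_{aV}:V\to\widetilde Y\to Y\to X_a[\eps]\to X_a[\eta_Y].
\]
For $a,a'\in A$, put $h_Y=G_{a'Y}[\eps]F_{Ya}$. Summing over the summands $V$ of $\widetilde Y$, we get
\[
\sum_Vg_{a'V}[\eta_Y]\,f_{Va}=\sigma_{2\omega_Y}h_Y .
\]

Assume that $w(t_a)\leq w(t_{a'})$. We claim that $\co{\sigma_{2\omega_Y}h_Y}=\co{h_Y}$. If $t_a\in B(t_{a'}-2\eta_Y)$, this follows from \eqref{eq:product}, since separation gives $\co{\sigma_{2\omega_Y}}=1$. Otherwise \eqref{eq:near} shows that $t_{a'}-2\eta_Y\not\leq t_a$. Then also $t_{a'}-2\eps\not\leq t_a$, and both coefficients vanish.

The sum $\sum_Yh_Y$ is $\sigma_{2\eps}$ if $a=a'$ and zero otherwise. Therefore
\begin{equation}\label{eq:delta}
\sum_{Y}\sum_V\co{g_{a'V}[\eta_Y]\,f_{Va}}=\delta_{a,a'}\qquad\text{whenever }w(t_a)\leq w(t_{a'}).
\end{equation}

Define two matrices over $D_U$, indexed by $A$ and by the summands $V=U_u$ of type $U$. Put $\Psi_{aV}=\co{g_{aV}}$. Put $\Phi_{Va}=\co{f_{Va}}$ if $\|u-t_a\|_\infty\leq(2\ell-1)\eta$, and $\Phi_{Va}=0$ otherwise. Lemma~\ref{lem:through}, applied with $\eta_Y$, shows that the left side of \eqref{eq:delta} is $(\Psi\Phi)_{a'a}$.

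If we order $A$ by $w$, then $\Psi\Phi$ is triangular with ones on the diagonal. So the columns of $\Phi$ are linearly independent, and any $j$ of them have nonzero entries in at least $j$ rows. Hall's theorem gives an injection $a\mapsto V$ with $\Phi_{Va}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Apply Proposition~\ref{prop:inject} to each type, with $\widetilde Y=Y$ and $\eta=\eps$. We obtain an injection from the summands of $M$ to those of $N$ with the required properties. By symmetry there is also an injection in the other direction, so the first one is a bijection.

(2) Let $Y$ be an indecomposable summand of $M$ or of $N$. Start with each break of $Y$ in a cluster of its own, and with $\eta_Y=\eps$. As long as two consecutive clusters on some axis have largest elements at most $2\ell\eta_Y$ apart, merge them and multiply $\eta_Y$ by $2\ell+1$. The diameters of the clusters remain at most $\eta_Y-\eps$. There are at most $\ell-1$ merges, so in the end
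\[
\eta_Y\leq\eta:=(2\ell+1)^{\ell-1}\eps,\qquad\text{and}\qquad2\ell\eta\leq C\eps .
\]
By Lemma~\ref{lem:coarse}, the coarsening $\widetilde Y$ is $C\eps$-interleaved with $Y$, and its summands are $2\ell\eta_Y$-separated. If $Y$ is $C\eps$-separated, then no merge occurs and $\widetilde Y\cong Y$.

Let $M'$ and $N'$ be the direct sums of the coarsened summands. Form the bipartite graph on their indecomposable summands, joining two summands when they have the same type and their breaks differ by at most $C\eps$. By Proposition~\ref{prop:inject}, one matching in this graph covers the $C\eps$-separated summands of $M$, and another covers those of $N$. The Mendelsohn--Dulmage theorem \cite{MD} states that if a set of left vertices and a set of right vertices can each be covered by a matching, then a single matching covers both. This gives the partial bijection.
\end{proof}

\begin{rem}\label{rem:open}
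We end with two questions that our methods do not settle.
\begin{enumerate}
\item By Example~\ref{ex:unstable}, part (1) of Theorem~\ref{thm:C} fails without separation. It is natural to expect that \emph{all} summands can be matched once they are allowed to split, at a cost depending only on $\ell$ and linear in $\eps$. This would be a common refinement in the spirit of \cite{Bj2}. We have not proved it. Our argument treats each type separately, and a complete matching would have to make compatible choices for a summand and for the pieces into which it nearly splits.
\item Theorem~\ref{thm:A} holds for every finite poset $\cX$, and Remark~\ref{rem:factor} shows that the invariant of $\cX$ is refined by a homological invariant of global dimension at most $n|\cX|$. We have not bounded the global dimension on $\bR^n$ of the exact structure defined by the copies of $\cX$ itself. It would be interesting to know whether the same bound holds there.
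\end{enumerate}
\end{rem}

\end{document}
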